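# A Büchi–Landweber Theorem for Word Transductions with Origins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study reactive synthesis from $\mathrm{MSO}_o$, monadic second-order logic over origin graphs. A specification relates an infinite input word to an infinite output word, and may require the input to be copied, erased or reordered. Our main result is a Büchi–Landweber theorem for this logic. Given a specification and a number $k$, one can decide whether some continuous function realises it with crossing number at most $k$, and if so one can construct a deterministic two-way transducer that does. For nondeterministic MSO transductions, no bound has to be supplied.

We also locate the decidability frontier. Without the bound, the problem is undecidable already for the two-variable logic $\mathcal L_T$ of Dartois, Filiot and Lhote. For definable hereditary classes of injective origin maps, it is decidable exactly when the crossing number is bounded. Finally, we settle a question of these authors by showing that sequential synthesis from $\mathcal L_T$ is undecidable.

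## 1 Introduction

Church's problem asks for an algorithm that turns a logical specification of a reactive system into an implementation. Büchi and Landweber solved it for monadic second-order logic (MSO): realisability is decidable, and finite automata suffice as implementations [BL69]. Similar results hold when the system may postpone its answers [HL72, HKT12, KZ16]. In all of these results, the specification matches the $n$th output letter with the $n$th input letter.

Programs that transform streams rarely keep this alignment. A natural way to specify them is to give every output position an *origin* in the input [Boj14], and to use MSO over the resulting *origin graphs* [BDGP17]. This logic, $\mathrm{MSO}_o$, is undecidable. Dartois, Filiot and Lhote [DFL18] identified a fragment $\mathcal L_T$ in which every specification over finite words is realised by a deterministic two-way transducer. They left open both one-way implementations and infinite words.

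**Reactive synthesis.** On a finite word, a two-way transducer can read the whole input before it writes anything. On an infinite word, it must commit to each output letter after a finite prefix, so synthesis becomes a game. This game differs from the usual ones in that the system can return to an old part of the input and use it again. At no point need it be known whether a given position has been used for the last time.

**Contribution.** We solve this game for full $\mathrm{MSO}_o$, given a bound on the *crossing number*, which counts how often the sequence of origins passes over a point of the input. Every deterministic two-way transducer obeys some such bound. We do not bound look-ahead, memory, or the distance by which the system goes back.

The main idea is to give each input position an *age*, which increases whenever the system reopens the part of the input containing it. Positions of equal age form an interval that can be handled as one object. There are boundedly many such intervals, and their types determine the outcome of the play in the limit.

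**Results.**

- For a given crossing bound, realisability by a continuous function, by a computable function and by a deterministic two-way transducer are equivalent and decidable (Theorem 2).
- The same holds, with no bound supplied, for nondeterministic MSO transductions with their origins (Corollary 4). It also holds *without* origins for deterministic two-tape automata with a two-way input head of bounded crossing (Corollary 5).
- Without a bound, continuous realisability is $\Sigma^1_1$-hard for $\mathcal L_T$, and the three notions no longer coincide (Theorem 11). No hereditary class of injective origin maps with unbounded crossing number restores decidability for $\mathrm{MSO}_o$ (Theorem 13).
- It is undecidable whether an $\mathcal L_T$-sentence over finite words is realised by a sequential transducer (Theorem 14). This answers the question asked in [DFL18, §1].

**Related work.** The closest result is due to Filiot and Winter [FW21]. They decide the existence of computable realisers for deterministic rational relations, construct two-way transducers, and prove undecidability for arbitrary rational relations. Their specifications are one-way, and so have crossing number 1. We borrow from them, and from [HKT12, KZ16], the treatment of look-ahead by keeping the types of two consecutive input blocks. The treatment of returns to earlier input is, to our knowledge, new.

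For *functional* two-way specifications, where the system has no choices to make, computability is decidable [DFKL20]. Deterministic two-way transducers over infinite words are studied in [CD22, CDFW23]. Synthesis under constraints on origins was considered for one-way transducers over finite words in [FJLW16, LW23]. The crossing number comes from the characterisation of streaming string transducers in [BDGP17]. Theorem 14 adapts a reduction of Carayol and Löding for rational relations [CL14].

The proofs of three standard ingredients are in the appendix.

## 2 Logics with origin over infinite words

**Origin graphs.** Let $\Sigma,\Gamma$ be finite alphabets and $\mathbb N=\{1,2,\dots\}$. An *origin graph* is a triple $(u,v,o)$ with $u\in\Sigma^\omega$, $v\in\Gamma^\omega$ and $o:\mathbb N\to\mathbb N$. We also write it $(u,z)$, where $z=(v_1,o(1))(v_2,o(2))\cdots$ is the *annotated output*.

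We view an origin graph as a structure on the input and output positions, with their labels, the orders $\le_{\rm in}$ and $\le_{\rm out}$, and the function $o$. The logic $\mathrm{MSO}_o$ is MSO over this signature. Its fragment $\mathcal L_T$ is two-variable first-order logic with output labels, $\le_{\rm out}$, $o$, and all predicates of arity at most two that are MSO-definable on the input word. We use without comment Büchi's theorem, the composition of MSO types under concatenation, and the backward translation of formulas along MSO interpretations [Tho97, EH01].

**Crossing number.** Put $o(0)=1$. The *cut* $c$ lies between input positions $c$ and $c+1$. An output position $t$ *crosses* it if exactly one of $o(t-1)$ and $o(t)$ is at most $c$. An origin graph is *$k$-bounded* if $o(t)\to\infty$ and every cut is crossed at most $k$ times. For fixed $k\ge1$, this is expressible in $\mathrm{MSO}_o$.

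**Synthesis problems.** A *specification* is a pair $(\varphi,D)$, where $\varphi$ is an $\mathrm{MSO}_o$-sentence and $D\subseteq\Sigma^\omega$ is an $\omega$-regular set of admissible inputs. A *realiser* is a function $f:D\to(\Gamma\times\mathbb N)^\omega$ such that $(u,f(u))\models\varphi$ for all $u\in D$. It is:

- *$k$-bounded* if all the graphs $(u,f(u))$ are;
- *continuous* if, for every $u\in D$, each finite prefix of $f(u)$ is shared by all $f(u')$ with $u'\in D$ agreeing with $u$ on a long enough prefix;
- *computable* if a Turing machine reading any $u\in D$ writes $f(u)$ from left to right.

A *deterministic two-way transducer* (2DFT) is a deterministic two-way finite automaton on the tape $\vdash u$ whose transitions emit words over $\Gamma$. The origin of an emitted letter is the position of the head, and nothing is emitted on $\vdash$. On inputs from $D$, the output must be infinite and the head must tend to infinity. No configuration is then repeated, so every 2DFT is $k$-bounded for some $k$. A function computed by a 2DFT is computable, and a computable function is continuous.

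**Example 1.** Let $\Sigma=\{a,b,!\}$, and divide the input into blocks ending with $!$. Require the output to copy the input in order, with one addition: after each completed block that contains a $b$, it repeats one $b$ of that block. A 2DFT does this with crossing number 3. However, the first position is used once on $ba^\omega$ and twice on $ba^n!a^\omega$. So the use made of a position is not a continuous function of the input, even though the output is.

## 3 Synthesis and consequences

### 3.1 Two-way synthesis from $\mathrm{MSO}_o$

**Theorem 2 (Two-way synthesis).** *For a specification $(\varphi,D)$ and $k\ge1$, the following are equivalent:*

1. *there is a continuous $k$-bounded realiser;*
2. *there is a computable $k$-bounded realiser;*
3. *there is a $k$-bounded realiser computed by a 2DFT.*

*Given $\varphi$, $D$ and $k$, these conditions are decidable. When they hold, the 2DFT can be constructed.*

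The proof is in Section 4. It also gives the following fact, which allows one to take for $D$ the set of all inputs on which a $k$-bounded output exists.

**Proposition 3.** *The set of inputs of the $k$-bounded models of $\varphi$ is effectively $\omega$-regular.*

### 3.2 Consequences

A *nondeterministic MSO transduction* defines its output inside $r$ copies of the input, by MSO formulas with set parameters $\bar X$ subject to a domain formula (see [EH01], and [AFT12] for infinite words). We assume that outputs have order type $\omega$. Every copy of position $p$ has origin $p$.

**Corollary 4.** *It is decidable whether the origin graphs of a nondeterministic MSO transduction admit a continuous realiser on its domain. If they do, they admit one computed by a 2DFT.*

*Proof.* The domain is $\omega$-regular. The origin graphs are $\mathrm{MSO}_o$-definable, by guessing $\bar X$ and the copy number of each output position. Origins tend to infinity, since each is used at most $r$ times. It remains to compute a crossing bound.

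Let $q$ bound the quantifier rank of the formulas that define the output successor relation. Fix an input, the parameters and a cut. To each successor edge across the cut, associate:

- its direction and the copy numbers of its two ends;
- the rank-$q$ type of the prefix before the cut, with the parameters and the left end of the edge marked.

If two edges have the same data, then by composition we can exchange their left ends and still have edges. Successors and predecessors are unique, so the two edges coincide. Hence $2r^2$ times the number of types, plus one for the first output position, bounds the crossing number. Apply Theorem 2. ∎

The next consequence does not mention origins. Consider a deterministic parity automaton with a two-way head on $\vdash u$ and a one-way head on $v$, which never consumes a letter of $v$ while on $\vdash$. It accepts $(u,v)$ if both heads tend to infinity and the parity condition holds.

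**Corollary 5.** *Let $R$ be accepted by such an automaton, whose input head crosses each cut at most $k$ times in every accepting run. Given the automaton and $k$, one can decide whether there is a continuous $g:\mathrm{dom}(R)\to\Gamma^\omega$ whose graph is included in $R$. If there is, then one is computed by a 2DFT.*

*Proof.* Give each letter of $v$, as its origin, the position of the input head when that letter is consumed. The resulting graphs are $k$-bounded.

They are also $\mathrm{MSO}_o$-definable. Guess at each output position the current state and the highest priority seen since the previous output position. Between two output positions, the machine is a two-way automaton on $u$, whose behaviour is MSO-definable.

By determinism, each origin depends only on finite prefixes of $u$ and $v$. So a continuous $g$ yields a continuous realiser. Conversely, a continuous realiser yields $g$ by forgetting origins. Apply Proposition 3 and Theorem 2. ∎

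With a one-way input head, this is the decidability result of [FW21], without its complexity bound.

## 4 Two-way synthesis: proofs

Fix $\varphi$, $D$ and $k$. We first encode outputs by words, and describe how such a word is revised as the output grows. We then abstract this process into a finite game.

**Walks and records.** A *burst* is a maximal interval of output positions with the same origin.

**Lemma 6.** *One can compute $b$ such that every $k$-bounded model of $\varphi$ can be replaced by one with the same input and with bursts of length at most $b$. This replacement turns continuous realisers into continuous realisers.*

A *walk* is a word over $\Delta=\Gamma\cup\{\triangleleft,\triangleright\}$, read as a list of instructions for a head that starts on position 1. The instructions $\triangleleft$ and $\triangleright$ move the head. An instruction $\gamma\in\Gamma$ emits $\gamma$ with the current position as origin. The *record* of a position is the sequence of instructions executed there.

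The *canonical walk* of an annotated output goes straight from each origin to the next. For a $k$-bounded graph, it crosses each cut at most $k$ times, so it visits each position at most $2k$ times. If bursts have length at most $b$, its records therefore have length at most $m=2k(b+1)$.

Let $\Lambda=\Sigma\times\Delta^{\le m}$. Write $(\sigma,\rho)\sqsubseteq(\sigma',\rho')$ if $\sigma=\sigma'$ and $\rho$ is a prefix of $\rho'$. For words of equal length, define $w\sqsubseteq w'$ letter by letter, and call $w'$ an *extension* of $w$.

The *replay* of a finite or infinite word over $\Lambda$ starts on position 1 and repeatedly executes the first unused instruction of the current record. It stops if there is no such instruction or if it leaves the word. We use two languages:

- $G\subseteq\Lambda^+$ consists of the words whose replay uses every instruction and ends by leaving on the right.
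- $W\subseteq\Lambda^\omega$ consists of the words whose replay is infinite, uses every instruction, and emits an infinite $z$ such that $(u,z)$ is a $k$-bounded model of $\varphi$. Here $u$ is the projection of the word onto $\Sigma$.

**Lemma 7.**

1. *The instruction that follows a given instruction in the replay is determined by the records of its own position and of the position to which it moves.*
2. *$G$ is effectively regular and $W$ is effectively $\omega$-regular.*
3. *If $w\in G$ and some prefix of $w'$ is an extension of $w$, then the replay of $w$ is a prefix of the replay of $w'$.*

By Lemma 6, the set in Proposition 3 is the projection of $W$ onto $\Sigma$. This proves the proposition.

**Rounds and ages.** A *configuration* is a word over $\Lambda$ with a factorisation
$$w=Z_kZ_{k-1}\cdots Z_0$$
into possibly empty *regions*. The positions in $Z_a$ have *age* $a$. Initially all regions are empty.

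A *round* on an input block $x\in\Sigma^+$ consists of:

- a *level* $\ell\in\{0,\dots,k\}$;
- an extension $Z'_a\sqsupseteq Z_a$ for each $0\le a<\ell$;
- a word $Z'_{-1}\in\Lambda^+$ whose projection is $x$.

It leaves $Z_a$ unchanged for $a>\ell$, and performs the updates
$$Z_\ell\leftarrow Z_\ell Z'_{\ell-1},\qquad Z_a\leftarrow Z'_{a-1}\quad(0\le a<\ell).\tag{1}$$
The round is *legal* if the new word belongs to $G$.

In other words, a round reopens all regions of age less than $\ell$, increases their age by one, and appends a new block of age 0. Two properties are immediate:

- **(A1)** The letter at a position changes only when its age increases.
- **(A2)** Positions that have the same age keep the same age forever.

An infinite sequence of rounds gives words $w_1,w_2,\dots$. By (A1), they converge letter by letter to a word $w_\infty\in\Lambda^\omega$.

**Lemma 8.** *Let $d$ be the largest level used infinitely often, and suppose that all rounds after round $i_0$ have level at most $d$. Then*
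$$w_\infty=y_0y_1y_2\cdots,$$
*where $y_0$ is $Z_k\cdots Z_d$ after round $i_0$, and $y_j$ is the word $Z'_{d-1}$ of the $j$th later round of level $d$.*

*Proof.* After round $i_0$, no position of age at least $d$ is reopened. By (1), the prefix $Z_k\cdots Z_d$ changes only in rounds of level $d$, when $Z'_{d-1}$ is appended to it. Each such round increases all ages below $d$. So every position eventually joins this prefix. ∎

**The type abstraction.** From automata for $G$ and $W$, compute a morphism $\mu$ from $\Lambda^*$ to a finite monoid $M_0$ with the following properties:

- only the empty word is mapped to the identity;
- membership in $G$ depends only on the value of $\mu$;
- for an infinite product $y_0y_1\cdots$, membership in $W$ depends only on $\mu(y_0),\mu(y_1),\dots$, and is an $\omega$-regular property of that sequence.

The usual monoid of transition profiles, which records visits to accepting states, provides such a morphism.

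A region that may still be reopened needs a finer type. Define $\tau_0=\mu$ and
$$\tau_{j+1}(y)=\bigl(\tau_j(y),\ \{\tau_j(y'):y'\sqsupseteq y\}\bigr).$$
The extensions of $y_1y_2$ are exactly the products of an extension of $y_1$ and an extension of $y_2$. Hence each $\tau_j$ is a computable morphism into a finite monoid $M_j$, where $M_{j+1}=M_j\times\mathcal P(M_j)$. Each $\tau_j$ determines $\mu$. For the same reason,
$$\pi(x)=\{\tau_k(y): y\in\Lambda^*\text{ projects onto }x\}$$
defines a morphism $\Sigma^*\to\mathcal P(M_k)$.

The *abstraction* of a configuration is the tuple $(\tau_{k-a}(Z_a))_{0\le a\le k}$. The abstraction of a round consists of its level $\ell$ and the values
$$s_a=\tau_{k-a-1}(Z'_a)\qquad(-1\le a<\ell).$$
We observe three facts.

- **(T1)** A tuple $(\ell,s_{-1},\dots,s_{\ell-1})$ is the abstraction of a round on $x$ if and only if $s_{-1}\in\pi(x)$ and, for $0\le a<\ell$, the value $s_a$ belongs to the second component of $\tau_{k-a}(Z_a)$.
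- **(T2)** The abstractions of a configuration and of a round determine the abstraction of the next configuration, and whether the round is legal. Indeed, the new value at age $\ell$ is $\tau_{k-\ell}(Z_\ell)\,s_{\ell-1}$, and the new value at age $a<\ell$ is $s_{a-1}$.
- **(T3)** By Lemma 8, whether $w_\infty\in W$ depends only on the sequence of abstract configurations and rounds. It is an $\omega$-regular property of this sequence, since an automaton can guess $d$ and $i_0$ and read off the values $\mu(y_j)$.

**The game.** Adam plays letters of $\Sigma$. After each letter, Eve either passes or *closes* the current block. This divides the input into nonempty blocks $x_1,x_2,\dots$, and we put $c_i=|x_1\cdots x_i|$ and $c_0=0$.

When Eve closes $x_{i+1}$, for $i\ge1$, she must also play a legal abstract round on $x_i$. We call it round $i$. Thus $x_{i+1}$ serves as her look-ahead for round $i$.

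A position of the game stores the abstract configuration, the value of $\pi$ on the last closed block, and the value of $\pi$ on the open block. By (T1) and (T2), this defines a finite arena. Eve wins a play if Adam's word is outside $D$, or if she plays infinitely many rounds and the property in (T3) holds.

This winning condition is $\omega$-regular. By [BL69], one can decide whether Eve has a winning strategy, and if she does, compute one with finite memory.

**Completeness.**

**Lemma 9.** *If there is a continuous $k$-bounded realiser, then Eve wins.*

*Proof.* Let $f$ be such a realiser, with bursts of length at most $b$. For $u\in D$, let $\alpha_c(u)$ be the prefix of the canonical walk of $f(u)$ that ends with the first move to $c+1$. It depends only on the annotated output up to the first origin greater than $c$. By continuity, it is determined by a finite prefix of $u$.

Eve closes $x_1$ after one letter. She closes $x_{i+1}$ at the first moment after $c_i$ at which the input read so far has continuations in $D$, all with the same walk $\alpha_{c_i}$. If Adam's word is in $D$, this moment always arrives.

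Let $w_i$ list the first $c_i$ input letters together with the records of this walk, and let $w_0$ be empty. Then $w_i\in G$. Since $\alpha_{c_{i-1}}$ is a prefix of $\alpha_{c_i}$, the first $c_{i-1}$ letters of $w_i$ form an extension of $w_{i-1}$.

Eve maintains a concrete configuration with underlying word $w_i$, and plays the abstractions of her concrete rounds. In round $i$, she takes the least $\ell\ge0$ such that $w_i$ agrees with $w_{i-1}$ on all positions of age at least $\ell$. We must check that $\ell\le k$. We do so together with the following invariant:

> If $Z_a$ is nonempty after round $i$, then $\alpha_{c_i}$ crosses the cut at the right end of $Z_a$ at least $a$ times from right to left.

For $\ell=0$ there is nothing to check. Suppose $\ell\ge1$. By minimality, some record in $Z_{\ell-1}$ changes. So the new part of the walk, which starts at $c_{i-1}+1$, enters $Z_{\ell-1}$. On its way it crosses, leftwards, the right end of every nonempty region of age less than $\ell$.

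In particular, the right end of $Z_{\ell-1}$ has now been crossed at least $\ell$ times, which gives $\ell\le k$. Moreover, after the update (1), the right end of each nonempty region of age $a\in\{1,\dots,\ell\}$ is the right end of the former region of age $a-1$. Older regions are unchanged, so the invariant is preserved.

If Adam's word $u$ is in $D$, then $w_\infty$ lists the records of the whole canonical walk of $f(u)$. Hence $w_\infty\in W$, and Eve wins. ∎

**Soundness.** We use two known constructions.

- **(EH)** Every deterministic MSO transduction of finite words is effectively computed by a deterministic two-way transducer with the same origins ([EH01]; see [Boj14] for origins).
- **(HU)** A 2DFT that reads an annotation of its input produced by a Mealy machine can be simulated by a 2DFT on the plain input, with the same output and origins [HU67]. The appendix recalls why this holds on infinite words.

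**Lemma 10.** *From a finite-memory winning strategy of Eve, one can construct a 2DFT that computes a $k$-bounded realiser.*

*Proof.* Run the strategy on $u\in D$. Make each abstract round concrete by choosing every $Z'_a$ to be the lexicographically least word with the required type. This is possible by (T1). We obtain words $w_i\in G$ with $w_\infty\in W$.

By Lemma 7(3), the replays of the $w_i$ form an increasing sequence whose limit is the replay of $w_\infty$. Let $z_i$ be the annotated output that the replay of $w_i$ adds to that of $w_{i-1}$. Then $(u,z_1z_2\cdots)$ is a $k$-bounded model of $\varphi$. We show that a 2DFT can produce $z_1,z_2,\dots$ in turn.

A Mealy machine that runs the strategy marks the ends of blocks. At position $c_{i+1}$, it also writes the abstract round $i$ and the *colour*
$$(\ell_i,\ n_i\bmod (k+2)).$$
Here $\ell_i$ is the level of round $i$, and $n_i$ is the number of rounds $j\le i$ with $\ell_j=\ell_i$.

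The *window* of round $i$ is the factor of the annotated input that ends at $c_{i+1}$ and starts just after the previous position of the same colour. If there is no such position, it starts at position 1. Let $P_i$ consist of $x_i$ and the positions reopened in round $i$. By (A2), $P_i$ is a union of blocks.

*Claim 1: $P_i$ is contained in the window of round $i$.*

Let $x_j\subseteq P_i$. If $j<i$, the age of $x_j$ is less than $\ell_i\le k$ just before round $i$. Every round of level $\ell_i$ strictly between $j$ and $i$ has increased this age, so there are at most $k-1$ such rounds. Hence at most $k+1$ of the rounds $j-1,\dots,i-1$ have level $\ell_i$. This last statement is also true for $j=i$.

If $i'$ is the previous round with the colour of round $i$, then exactly $k+2$ of the rounds $i',\dots,i-1$ have level $\ell_i$. So $i'<j-1$. The colour of round $i'$ is written at $c_{i'+1}\le c_{j-1}$, which is before $x_j$. This proves the claim.

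*Claim 2: a single MSO transduction maps the window of round $i$ to $z_i$, with the correct origins.*

The window consists of whole blocks. For each block $x_j$ in it with $j\le i$, it contains the descriptions of rounds $j,\dots,i$. A finite automaton can compute from these descriptions the age of $x_j$ after any of those rounds. So these ages, and the set $P_i$, are MSO-definable in the window.

For $p\in P_i$, let $Y_a(p)$ be the letter at $p$ while $p$ has age $a$. By (A1), this is well defined for every age reached up to the end of round $i$. The labellings $Y_0,\dots,Y_k$ satisfy two conditions:

- On each block of $P_i$, the labelling $Y_0$ is the least word that projects onto the block and has the type $s_{-1}$ recorded for it.
- Suppose a region meeting $P_i$ is reopened at age $a$ in a round $j\le i$. On this region, $Y_{a+1}$ is the least extension of $Y_a$ with the type $s_a$ recorded in round $j$.

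By (A2), each region in the second condition lies entirely inside $P_i$, and hence inside the window. Types are regular properties, and lexicographic minimality is expressible in MSO. So both conditions are MSO-definable in the window. By induction on $a$, they determine the labellings uniquely.

It follows that the letters of $w_{i-1}$ and $w_i$ on $P_i$ are MSO-definable. The instructions of $w_i$ that are absent from $w_{i-1}$ all lie in $P_i$, and the replay executes them consecutively. By Lemma 7(1), their order is MSO-definable. Keeping the output instructions defines $z_i$ in $m$ copies of the window. This proves the claim.

Let $T_0$ be the transducer given by (EH) for this transduction. Our 2DFT moves right to the next coloured position, stores its colour, and simulates $T_0$ on the corresponding window. It can recognise both ends of the window: the stored colour occurs in the window only at its last position, and the window is preceded by that colour or by $\vdash$. When $T_0$ halts, the 2DFT returns to the last position of the window and continues to the right.

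Finally, (HU) removes the Mealy machine. ∎

**Back to the theorem.** The implications $(3)\Rightarrow(2)\Rightarrow(1)$ of Theorem 2 are immediate. By Lemma 9, condition (1) implies that Eve wins. By Lemma 10, this implies (3). The game can be constructed and solved effectively, so Theorem 2 is proved. ∎

## 5 The decidability frontier

### 5.1 Unbounded crossing in $\mathcal L_T$

Over finite words, every $\mathcal L_T$-specification has a two-way realiser on its domain [DFL18]. One might therefore hope that the bound $k$ is unnecessary for this logic. It is necessary.

**Theorem 11.** *For $\mathcal L_T$-sentences and $D=\Sigma^\omega$:*

1. *the existence of a continuous realiser is $\Sigma^1_1$-hard;*
2. *the existence of a computable realiser is undecidable, and some sentence has a continuous realiser but no computable one;*
3. *the existence of a 2DFT realiser is $\Sigma^0_1$-complete.*

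We use nondeterministic counter machines with the operations $\mathrm{inc}_j$, $\mathrm{dec}_j$, $\mathrm{zero}_j$ and $\mathrm{skip}$. Counters start at zero and must remain nonnegative. A run is *recurrent* if it takes accepting transitions infinitely often. The existence of such a run is $\Sigma^1_1$-hard [AH94].

Given a machine $M$, let $\Sigma=\{\bullet,\square\}$, and call the positions labelled $\bullet$ *ticks*. An output position is a *step*, labelled by a transition of $M$, or a *$j$-token* for some counter $j$, or padding. The sentence $\varphi_M$ states the following.

- **(i)** The origin map is an order-preserving bijection from steps to ticks. The first step leaves the initial state, and steps at consecutive ticks have matching states. If there are infinitely many ticks, then infinitely many steps are accepting.
- **(ii)** Every $j$-token has the same origin as an earlier $\mathrm{inc}_j$ step. Distinct $j$-tokens have distinct origins.
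- **(iii)** If there is a last tick, with step $s$, then no token follows $s$. Call a token *fresh* if it follows every step other than $s$. If $s$ performs $\mathrm{dec}_j$, there is exactly one fresh token, and it is a $j$-token. Otherwise there is no fresh token. If $s$ performs $\mathrm{zero}_j$, every $\mathrm{inc}_j$ step shares its origin with a $j$-token.

This sentence belongs to $\mathcal L_T$. Being the first tick, the last tick or a pair of consecutive ticks are input predicates. Freshness of $x$ is expressed by
$$\mathrm{token}(x)\wedge\forall y\,\bigl(\mathrm{step}(y)\wedge\neg\mathrm{lasttick}(o(y))\to y<_{\rm out}x\bigr),$$
and each condition then needs only two variables.

Condition (iii) constrains only the last step. But a continuous realiser can never rule out that the current tick is the last one.

**Lemma 12.** *The sentence $\varphi_M$ has a continuous (respectively computable) realiser if and only if $M$ has a recurrent (respectively computable recurrent) run.*

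*Proof.* Suppose that a recurrent run is given. On $\square$, emit padding at the current position. On the $n$th tick, emit the $n$th transition there. If this transition performs $\mathrm{dec}_j$, first emit a $j$-token at the earliest $\mathrm{inc}_j$ tick that has no token yet. This satisfies (i)–(iii), and it is computable if the run is.

Conversely, let $f$ be a continuous realiser. Start with the empty word $p_0$. Given $p_{n-1}$, let $u_n=p_{n-1}\bullet\square^\omega$, and let $z_n$ be the prefix of $f(u_n)$ that ends with its $n$th step. By continuity, $u_n$ has a prefix $p_n$ that contains its last tick and forces the output to begin with $z_n$. The $p_n$ converge to an input $u$ with infinitely many ticks, and the $z_n$ converge to $f(u)$.

Apply (iii) to $u_n$. Between steps $n-1$ and $n$, there is exactly one $j$-token if step $n$ performs $\mathrm{dec}_j$, and no other token. So the number of $j$-tokens in $z_n$ equals the number of decrements of counter $j$ so far. By (ii), this number is at most the number of increments. By (iii), the two numbers are equal if step $n$ performs $\mathrm{zero}_j$.

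Thus the steps form a run of $M$. It is recurrent by (i), applied to $u$. If $f$ is computable, we find $p_n$ by running its machine on $u_n$ until $z_n$ has been written. The run is then computable. ∎

*Proof of Theorem 11.* Item 1 follows from Lemma 12.

For item 2, take a deterministic machine with all transitions accepting. It has a computable recurrent run exactly when it does not halt. For the separation, take a machine that guesses and verifies a branch of an infinite computable binary tree with no computable infinite branch, accepting once at each node.

For item 3, membership in $\Sigma^0_1$ follows by applying Theorem 2 to $k=1,2,\dots$. For hardness, let $H$ be a deterministic two-counter machine. Let $M$ simulate $H$, with all transitions accepting. After each simulated instruction, $M$ increments a third counter, empties it into a fourth, and moves the value back. If $H$ halts, $M$ loops on $\mathrm{skip}$.

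If $H$ halts, the realiser of Lemma 12 emits tokens only during a fixed number of initial ticks. A 2DFT implements it by counting these ticks in its states.

Suppose that $H$ does not halt and that $f$ is a continuous $k$-bounded realiser. Take the input $u$ constructed in Lemma 12. Its steps form the run of $M$, which at some point decrements the third counter more than $k$ times with no increment of that counter in between. Consider the cut just after the tick that precedes these decrements. Their tokens have origins to the left of this cut, and they alternate with steps whose origins are to its right. So the cut is crossed more than $k$ times, a contradiction. ∎

### 5.2 Other restrictions on origins

A class $\mathcal C$ of injective maps $\mathbb N\to\mathbb N$ is *hereditary* if it contains every map that is order-isomorphic to an infinite subsequence of one of its members. The *$\mathcal C$-synthesis problem* asks whether a given $(\varphi,D)$ has a continuous realiser whose origin maps all belong to $\mathcal C$.

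**Theorem 13.** *Let $\mathcal C$ be a hereditary, $\mathrm{MSO}_o$-definable class of injective maps. Then $\mathcal C$-synthesis is decidable if and only if, for some $k$, all members of $\mathcal C$ are $k$-bounded.*

*Proof.* If such a $k$ exists, add the definition of $\mathcal C$ to $\varphi$ and apply Theorem 2.

Otherwise, for every $n$, some member of $\mathcal C$ has a subsequence of $2n$ values that lie alternately to the left and to the right of one cut, starting on the left. An injective map tends to infinity, so this subsequence continues with an infinite increasing sequence of larger values. Heredity now gives the following property. Let $A$ and $B$ be finite sets of the same size, with $A$ entirely to the left of $B$, and let $p$ be larger than all their elements. Then some member of $\mathcal C$ lists $A$ and $B$ alternately, in some order, and continues with $p,p+1,\dots$.

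Given a deterministic two-counter machine $H$, write configurations with the counters in unary. Let $K$ be the regular set of finite sequences of configurations that:

- start with the initial configuration and end with a halting one;
- change state according to the program and the zero tests;
- have a nonempty counter block after each increment of that counter.

Put $D=K\#^\omega$, where $\#$ is a fresh letter.

A word of $K$ fails to be a halting computation exactly when some counter is updated wrongly. Discount the one position that the instruction should add or remove. An error then means that two corresponding counter blocks have different lengths. Equivalently, they have subsets $A$ and $B$ of equal size, exactly one of which is its whole block.

Apart from equality of sizes, this is an MSO property of $A$ and $B$. Let $\varphi$ assert it, and let $\varphi$ enforce equality of sizes as follows. The origins must first list $A\cup B$ without repetition, alternating between the two sets from $A$ to $B$ in complete pairs. After that, they must stay in the suffix $\#^\omega$.

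If $H$ halts, its computation is an input with no model. If $H$ does not halt, a realiser can wait for $\#$, choose an error, and use the member of $\mathcal C$ provided above. ∎

### 5.3 Sequential synthesis over finite words

We now return to the setting of [DFL18]. Words are finite, and a function $f$ *realises* $\varphi$ if two conditions hold: its domain is the set of inputs of models of $\varphi$, and each pair $(u,f(u))$ satisfies $\varphi$ for some choice of origins. A *sequential* transducer is one-way and input-deterministic. The proof below works whether or not it may emit a final word.

**Theorem 14.** *It is undecidable whether an $\mathcal L_T$-sentence is realised by a sequential transducer.*

*Proof.* Let $g,h:I^*\to A^*$ be an instance of Post's correspondence problem. Let $\Gamma=A\cup\{\#,e\}$, with $\#$ and $e$ fresh. The input alphabet consists of $I$, two letters $\oplus$ and $\ominus$, and two copies $\Gamma_1,\Gamma_2$ of $\Gamma$, which we call *tracks*. Subscripts indicate the track of a word. Put
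$$K=\{\,i\,g(i)_1\,h(i)_2: i\in I\,\}^+\ \#_1\,\#_2\ e_1^*\ \{\oplus,\ominus\}.$$
An input in $K$ with index sequence $w$ spells $g(w)\#e^n$ on track 1, for some $n$, and $h(w)\#$ on track 2.

The sentence $\varphi$ requires the input to be in $K$, and then distinguishes two cases.

- If the input ends with $\oplus$, the origin map is an order-preserving and label-preserving bijection onto track 1.
- If it ends with $\ominus$, the output positions with origin on track 2 form a nonempty initial segment of the output. The origin map sends them bijectively and in order onto an initial segment of track 2. The last of them has a label different from that of its origin.

Each of these conditions needs only two variables, so $\varphi\in\mathcal L_T$. Its domain is $K$. In the first case, the only allowed output is $g(w)\#e^n$. In the second, the allowed outputs are the words that differ from $h(w)\#$ at some position present in both words.

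If the instance has no solution, then $g(w)\#$ and $h(w)\#$ always differ at a common position. So copying track 1 is a sequential realiser.

Suppose that $g(w)=h(w)$ for a nonempty $w$, and that a sequential transducer realises $\varphi$. Choose $n$ at least as large as the number of letters it can emit on the last input letter and at the end of the input. On the input with data $w,n,\oplus$, it must have written $g(w)\#$ before reading $\oplus$. Its output on the input with data $w,n,\ominus$ therefore begins with $h(w)\#$, which is forbidden. ∎

## 6 Summary and discussion

The table summarises the results for infinite words.

| Specification | Crossing bound | Continuous realiser | 2DFT realiser |
|---|---|---|---|
| $\mathrm{MSO}_o$ | given | decidable | equivalent to continuous |
| nondeterministic MSO transduction | none needed | decidable | equivalent to continuous |
| $\mathcal L_T$ or $\mathrm{MSO}_o$ | none | $\Sigma^1_1$-hard | $\Sigma^0_1$-complete |

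Theorem 2 makes two assumptions: a crossing bound is given, and the implementation produces origins along with its output. Section 5 shows that the first cannot be dropped. The second cannot be dropped in general either, since origin-free synthesis is undecidable already for rational relations [FW21].

Our procedure is non-elementary, as it must be for specifications that include MSO. However, the types $\tau_j$ add one exponential for each unit of $k$. We do not know whether this further cost is necessary when $G$ and $W$ are given by automata.

Another question concerns implementations with unbounded but structured crossing, such as pebble transducers. By Theorems 11 and 13, a decidability result for them would have to restrict how the specification compares different passes over the input.

## Appendix: Standard ingredients

**Proof of Lemma 6.** Regard $o$ as a binary relation, and let $q$ be the quantifier rank of $\varphi$ in this signature. For each rank-$q$ MSO type of nonempty words over $\Gamma$, compute a representative. Let $b$ be the greatest length of a representative.

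Bursts are finite, since origins tend to infinity. Replace each burst by the representative of its type, keeping its origin. This does not change the number of crossings of any cut.

It also preserves $\varphi$. In the $q$-round MSO Ehrenfeucht–Fraïssé game, Duplicator plays the identity on the input and a winning strategy inside each pair of corresponding bursts. Origins, and the order between different bursts, depend only on which bursts are involved. So these strategies combine into a winning strategy.

Finally, a burst is known to be complete as soon as the next origin is known. Hence the replacement preserves continuity. ∎

**Proof of Lemma 7.** The crossings of a cut alternate in direction, starting with a move to the right. The successor of an instruction in the replay is therefore given by the following rules.

- An output instruction is followed by the next instruction of the same record.
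- The first $\triangleright$ at $p$ is followed by the first instruction at $p+1$.
- For $i>1$, the $i$th $\triangleright$ at $p$ is followed by the instruction after the $(i-1)$th $\triangleleft$ at $p+1$.
- The $i$th $\triangleleft$ at $p+1$ is followed by the instruction after the $i$th $\triangleright$ at $p$.

The replay stops if the designated instruction does not exist. This proves item 1.

Instructions can be represented in $m$ copies of the word, and the replay is the path that starts at the first instruction and follows these rules. So the replay and the origin graph it produces are MSO-interpretable in the word. Backward translation gives MSO definitions of $G$ and $W$, which proves item 2.

For item 3, the replay of $w$ finds an unused instruction at every step until it leaves $w$ on the right. Appending instructions to records does not change which instruction is found. ∎

**The construction (HU).** The simulating 2DFT stores the state of the Mealy machine just before the current position. Moving right updates this state directly.

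To move left from $p+1$ to $p$, consider the *candidates*, that is, the states that lead to the stored state on the letter at $p$. If there is only one, we are done. Otherwise, continue to the left, maintaining for each candidate the set of states that lead to it. These sets are pairwise disjoint. Stop when only one set is nonempty, or at the beginning of the input, where the initial state identifies the correct candidate.

To return, take two states from different sets at the last position where at least two sets were nonempty. Run both to the right. They first merge on entering $p+1$, which locates $p$.

This procedure emits nothing and reads no position beyond $p+1$. It therefore works on infinite words and preserves origins. ∎
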